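\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\lm}{\operatorname{lm}}

\title{Periodic orbit bounds for the spectral rigidity of fractal drums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the spectral rigidity $\Delta_3(L)$ of right-angled polygonal drums at
high energy $E$, for windows whose length $L$ is a small multiple of $\sqrt E$.
We prove that the mean slope $\Delta_3(L)/L$ exceeds a positive absolute constant
for every simply connected drum, whatever its genus $g$ and its side lengths. In
this range, prefractal drums therefore cannot approach chaotic statistics as their
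generation $\nu$ grows. For exactly self-similar drums the slope even diverges, at
least like $4^\nu$. The proof rests on sum rules for the area enclosed by periodic
orbits. It also shows that the weighted mean area of the orbit families is always
of order $1/g$.
\end{abstract}

\section{Introduction}

A rough boundary changes the spectrum of a resonator, and fractal drums \cite{sap}
are a standard model for this effect. One starts from a square and refines its
boundary $\nu$ times with a generator made of eight horizontal and vertical
segments. Every finite generation is a polygon with angles $\pi/2$ and $3\pi/2$.
Such billiards are pseudointegrable \cite{richens}. Their classical motion takes
place on a surface of genus $g$, where $g-1$ is the number of angles $3\pi/2$.
Since $g$ grows quickly with $\nu$, one may expect the level statistics to drift
from the Poisson law of integrable systems to the Gaussian orthogonal ensemble
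(GOE) of chaotic ones.

Russ and Mellenthin \cite{RM} tested this numerically for $g=2$, $4$ and $28$. They
found that $\Delta_3(L)$ falls towards the GOE curve as $g$ increases, and that for
$g=2$ and $4$ it is well described by a sum over periodic orbits. They asked
whether higher generations get arbitrarily near to the chaotic limit, and how the
orbit families behave as $g\to\infty$.

The diagonal approximation \cite{berry,biswas} gives $\Delta_3(L)\approx\chi L/15$,
where $\chi$ is determined by the squared areas of the orbit families. A rectangle
has $\chi=1$, and the GOE corresponds to $\chi=0$. This constant has been computed
for right triangles with the Veech property \cite{BGS} and for barrier billiards
\cite{giraud}; see \cite{LB} for recent numerical work. For right-angled polygons,
Athreya, Eskin and Zorich \cite{AEZ} counted the orbit families for almost all side
lengths, which does not cover a prescribed drum. The sum of the areas is known for
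every drum \cite{EKZ,EMM}, but no such formula is available for the sum of their
squares. To our knowledge, the only lower bound on $\chi$ that covers all drums is
the one implied by a theorem of Vorobets \cite{vorobets}. It tends to zero doubly
exponentially in $g$.

Here we prove a lower bound that does not depend on $g$ and needs no genericity
assumption (Theorem~\ref{main}). We also prove that the orbit sum is a lower bound
for $\Delta_3$ of the true eigenvalues (Proposition~\ref{bessel}), so no
semiclassical approximation is assumed. Together these give a negative answer to
the first question of \cite{RM} when the high-energy limit is taken before
$\nu\to\infty$. They also determine the order of magnitude of the orbit areas for
large $g$.

\section{Spectral Statistics}

A \emph{drum} is a simple polygon $P$ of area $A$ with horizontal and vertical
sides, carrying either Dirichlet or Neumann conditions. We set $\hbar=2m=1$ and
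write the eigenvalues as $E_j=k_j^2$. Let $N(\eps)$ be their counting function in
the unfolded variable $\eps=AE/4\pi$. The spectral rigidity \cite{dyson} at energy
$k^2$ is
\begin{equation}\label{delta}
\Delta_3(L,k)=\min_{r_1,r_2}\frac1L\int_{\eps_0-L/2}^{\eps_0+L/2}
\bigl(N(\eps)-r_1-r_2\eps\bigr)^2\,d\eps,\qquad \eps_0=\frac{Ak^2}{4\pi}.
\end{equation}
A window with $L=Ak/\pi\tau$ is sensitive to orbits whose length is of order $\tau$.
We compare it with the Poisson value $L/15$ and average, first over the energy and
then over $\ln\tau$:
\begin{equation}\label{R}
R(\tau)=\liminf_{K\to\infty}\frac1K\int_K^{2K}
\frac{\Delta_3(L,k)}{L/15}\bigg|_{L=Ak/\pi\tau}dk,\qquad
R_\infty=\liminf_{t\to\infty}\frac1t\int_0^tR(e^s)\,ds .
\end{equation}
The Poisson line gives $R_\infty=1$. The GOE curve $\Delta_3\sim\pi^{-2}\ln L$ gives
$R_\infty=0$.

To describe the orbits, we glue two copies of $P$ along their boundaries. The
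result is a flat sphere $X$ of area $2A$, with $g+3$ cone points of angle $\pi$ and
$g-1$ of angle $3\pi$. The closed geodesics that avoid the cone points are simple
and fill maximal cylinders $C$. We write $w_C$ for the circumference of $C$ and
$\alpha_C$ for the fraction of the area of $X$ that it covers.

An orbit family $i$ consists of a cylinder and its mirror image, traversed a given
number of times. Thus an orbit and its time reverse lie in the same family. The
length $\ell_i$ is a multiple of $w_C$, and the phase-space area is
$a_i=4A\alpha_C$. The finitely many horizontal and vertical cylinders are their own
mirror images and have $a_i=2A\alpha_C$. We put
\[
A_\ell=\sum_{i:\,\ell_i=\ell}a_i,\qquad
G(y)=1-j_0(y)^2-3j_0'(y)^2,\qquad f(y)=\frac{G(y)}{y^3},
\]
where $j_0(y)=\sin y/y$. The function $G\ge0$ is Berry's orbit selection function
\cite{berry}, and $\int_0^\infty yf(y)\,dy=2\pi/15$.

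\begin{proposition}\label{bessel}
For every drum and every $\tau>0$,
\begin{equation}\label{orbitsum}
R(\tau)\ \ge\ \frac{15}{4\pi^2A\tau^2}\sum_\ell A_\ell^2\,f(\ell/\tau)
\ \ge\ \frac{15}{4\pi^2A\tau^2}\sum_i a_i^2\,f(\ell_i/\tau)=:\chi(\tau).
\end{equation}
\end{proposition}

The last expression is the diagonal orbit sum. So diffractive orbits and
off-diagonal terms cannot push $\Delta_3$ below it. The proof needs the leading term
of the trace formula.

\begin{lemma}\label{trace}
Let $\phi\in C_c^\infty(0,T)$ and $\rho(s)=\int\phi(t)e^{ist}dt$. As $k\to\infty$,
\begin{equation}\label{tr}
\sum_j\rho(k-k_j)=\sum_\ell A_\ell\,\phi(\ell)\sqrt{\frac{k}{2\pi\ell}}\;
e^{i(k\ell-\pi/4)}+O(k^{1/3}).
\end{equation}
\end{lemma}

The main term goes back to \cite{richens}, and Hillairet \cite{hillairet} derived the
contribution of a cylinder rigorously. Special drums can have very degenerate
diffractive orbits, so we give a proof that assumes nothing about them. It uses wave
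packets, in the spirit of \cite{CRR}.

\begin{proof}
Let $Y$ be the translation surface glued from four reflected copies of $P$. It is a
double cover of $X$. Let $\Sigma\subset Y$ be the set of vertices, and let
$H=\sqrt{-\Delta}$ on $Y$ (Friedrichs extension). The four symmetries
$\sigma=\mathrm{diag}(\pm1,\pm1)$ permute the copies. The $k_j$ are the eigenvalues
of $H$ on the range of the projection $\Pi=\frac14\sum_\sigma\epsilon_\sigma\sigma$,
where $\epsilon_\sigma=1$ (Neumann) or $\epsilon_\sigma=\det\sigma$ (Dirichlet). We
call an error negligible if it can be made $O(k^{-q})$ for any $q$.

\emph{Packets.} Put $r=k^{-1/3}$, and fix a smooth function $\omega$, supported in
the unit disc, with $\|\omega\|_2=1$. For $\xi\in\mathbb R^2$ and $z\in Y$ at distance
more than $5r$ from $\Sigma$, define $\psi(z+x)=r^{-1}\omega(x/r)e^{i\xi\cdot x}$. By
Plancherel's theorem, $(2\pi)^{-2}\iint|\psi\ran\lan\psi|\,dz\,d\xi$ is multiplication
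by a function with values in $[0,1]$, equal to $1$ outside an area $O(r^2)$. The
normalized eigenfunctions of a polygon satisfy
$\sum_{k\le k_j\le k+1}|u_j(x)|^2=O(k)$ uniformly in $x$ \cite{BFM}. Hence
\begin{equation}\label{packets}
\sum_j\rho(k-k_j)=\frac1{(2\pi)^2}\iint\lan\Pi\rho(k-H)\psi,\psi\ran\,dz\,d\xi+O(kr^2).
\end{equation}
We have $\|(\Delta+|\xi|^2)^q\psi\|\le C_q(|\xi|/r+r^{-2})^q$ for every $q$. By the
spectral theorem, the range $|\xi|\notin[k/2,2k]$ is therefore negligible. We write
$\hat\xi=\xi/|\xi|$.

\emph{Propagation.} In the plane, let $H_0=\sqrt{-\Delta}$. Expand the multiplier
$\exp(-it(|\xi+\eta|-|\xi|-\hat\xi\cdot\eta))$ in powers of $r\eta$. For $|t|\le T$,
the coefficients of degree $q$ are $O(k^{-q/6})$. Truncating the expansion gives
\[
\Psi_t(x)=r^{-1}\omega_t\bigl((x-t\hat\xi)/r\bigr)\,e^{i\xi\cdot(x-t\hat\xi)},
\qquad\Psi_0=\psi .
\]
Here $\omega_t$ is supported in the unit disc and has bounded derivatives, and
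$\|(i\partial_t-H_0)\Psi_t\|$ is negligible.

Let $J\ni0$ be the maximal time interval during which the trajectory $z+t\hat\xi$ on
$Y$ stays farther than $5r$ from $\Sigma$. For $t\in J$ we may regard $\Psi_t$ as a
function on $Y$. Since $\|(\Delta+|\xi|^2)^q\Psi_t\|\le C_q(k/r)^q$, both $H_0$ and
$H$ act on $\Psi_t$, up to a negligible error, as a Taylor polynomial of the square
root at $|\xi|^2$ evaluated at $-\Delta$. That is a local operator. So
$e^{-itH}\psi-\Psi_t$ is negligible for $t\in J$, $|t|\le T$.

If $0\le t<\min(|J|,T)$, we can choose $s\in[0,t]$ with $s\in J$ and $s-t\in J$. Up to
a negligible error,
\begin{equation}\label{twosided}
\lan e^{-itH}\psi,\sigma\psi\ran=\lan\Psi_s,\sigma\Psi_{s-t}\ran .
\end{equation}

Take first $\sigma=1$. If the two supports meet on $Y$, there is a vector $v$ with
$|v-t\hat\xi|<2r$ such that the straight segment from $z+(s-t)\hat\xi$ with
displacement $v$ is closed. If $v\ne0$, this closed geodesic passes within $2r$ of $z$
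and stays farther than $3r$ from $\Sigma$. Its cylinder therefore contains $z$.
Conversely, a closed geodesic through $z$ whose period vector satisfies
$|v-t\hat\xi|<2r$ identifies the neighbourhoods of the two supports by the translation
$v$. Up to a negligible error, this gives
\begin{equation}\label{overlap}
\lan e^{-itH}\psi,\psi\ran_Y=\sum_v\lan e^{-itH_0}\psi,\psi(\cdot-v)\ran_{\mathbb R^2}.
\end{equation}
The sum runs over $v=0$ and over the period vectors, of length at most $T+1$, of the
closed geodesics through $z$. Repetitions are included.

Now take $\sigma\ne1$. If $|\sigma\hat\xi-\hat\xi|\ge r$, integration by parts shows
that (\ref{twosided}) is negligible, because $kr^2=k^{1/3}$. Otherwise $\sigma$ is a
reflection, and $\hat\xi$ is within an angle $r$ of its axis. Suppose that $z$ is
farther than $(T+2)r$ from all lines that contain a side of its copy of $P$. Then the
packet meets no side parallel to the axis. It stays in two of the four copies, while
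its image under $\sigma$ stays in the other two. So (\ref{twosided}) vanishes.

\emph{Exceptional packets.} Call $(z,\hat\xi)$ exceptional in either of two cases:
$|J|\le T$, or $\hat\xi$ is within an angle $r$ of an axis and $z$ is within $(T+2)r$
of one of the lines just mentioned. The second case has measure $O(r^2)$.

In the first case, unfold the $5r$-neighbourhood of the trajectory to a convex plane
set. Its two ends touch points of $\Sigma$. These points are distinct in the plane,
since the distance to a point is convex along a line. They are therefore joined by a
straight chain of generalized diagonals of length at most $T+10r$. There are finitely
many such chains, and $(z,\hat\xi)$ is within $O(r)$ of one of them in position and in
direction. So this case has measure $O(r^2)$ as well. The same argument shows that
always $|J|>c$, for some $c>0$ that depends only on $P$.

Decrease $c$ so that it is less than $T$ and less than half of every orbit length.
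Choose a Schwartz function $\rho_+\ge|\rho|$ whose Fourier transform is supported in
$(-c,c)$. For such times only $v=0$ contributes to (\ref{overlap}). Up to a negligible
error,
\[
|\lan\Pi\rho(k-H)\psi,\psi\ran|\le\lan\rho_+(k-H)\psi,\psi\ran
=\lan\rho_+(k-H_0)\psi,\psi\ran .
\]
The last expression is an average of $\rho_+(k-|\xi+\eta|)$ over vectors $\eta$ of
size $1/r$, with a rapidly decreasing weight that does not depend on $\xi$. Its
integral against $|\xi|\,d|\xi|$ over $[k/2,2k]$ is $O(k)$. The same expression bounds
each planar term $\lan\rho(k-H_0)\psi,\psi(\cdot-v)\ran$. Exceptional packets thus
contribute $O(kr^2)=O(k^{1/3})$, both to (\ref{packets}) and to the planar terms.

\emph{Summation.} We may now replace the integrand of (\ref{packets}) by
$\frac14\sum_v\lan\rho(k-H_0)\psi,\psi(\cdot-v)\ran$. Integrating one term against
$(2\pi)^{-2}d\xi$ gives, for $|v|=\ell>0$,
\[
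\frac1{2\pi}\int_0^\infty\rho(k-s)J_0(s\ell)\,s\,ds
=\phi(\ell)\sqrt{\frac k{2\pi\ell}}\;e^{i(k\ell-\pi/4)}+O(k^{-1/2}).
\]
The term $v=0$ is negligible, because $\phi$ vanishes near $0$. Finally we integrate
over $z$. A cylinder of $X$ has two lifts to $Y$, each with area $2A\alpha_C$ and two
orientations. With the factor $\frac14$, this produces the weights $A_\ell$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{bessel}]
Let $\mathcal N(k)=\#\{j:k_j\le k\}$, and put $k_x=(k^2+2kx/\tau)^{1/2}$ for $|x|\le1$.
Let $Q$ be the projection in $L^2([-1,1],dx/2)$ onto the orthogonal complement of $1$
and $x$. With $U(k,x)=k^{-1/2}Q\mathcal N(k_x)$, the integrand in (\ref{R}) equals
$(15\pi\tau/A)\|U(k,\cdot)\|^2$.

Take $b\in C_c^\infty(1,2)$ with $0\le b\le1$, and use the measure
$K^{-1}b(k/K)\,dk\,dx/2$. As $K\to\infty$, the functions
$V_\ell=e^{i\ell k}Qe^{i\ell x/\tau}$ and their complex conjugates become mutually
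orthogonal. Their norms are given by $\|V_\ell\|^2=G(\ell/\tau)\int b$.

In $\lan U,V_\ell\ran$ we may omit the projection $Q$ from $U$. For fixed $x$, we
substitute $k'=k_x=k+x/\tau+O(1/k)$ and obtain
\begin{equation}\label{coefficient}
\frac1K\int b(k/K)\,k^{-1/2}\mathcal N(k_x)e^{-i\ell k}\,dk
=\int\mathcal N(k')B(k')e^{-i\ell k'}dk' .
\end{equation}
Here $B$ is supported where $k'$ is of order $K$, and $B^{(q)}=O(K^{-3/2-q})$.

Choose $\phi$ equal to $1/(2\pi it)$ near $t=\ell$, with no other orbit length in its
support. The left side of (\ref{tr}) is $\rho'*\mathcal N$, and convolution with
$\rho'$ is the identity on frequencies near $\ell$. Since $\mathcal N$ grows
polynomially, we may replace it by $\rho'*\mathcal N$ in (\ref{coefficient}) with a
negligible error. By Lemma~\ref{trace}, (\ref{coefficient}) then tends to
$e^{-3\pi i/4}(2\pi\ell)^{-3/2}A_\ell\,e^{i\ell x/\tau}\int b$. Therefore
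\[
|\lan U,V_\ell\ran|=|\lan U,\overline{V_\ell}\ran|\longrightarrow
(2\pi\ell)^{-3/2}A_\ell\,G(\ell/\tau)\int b .
\]
Bessel's inequality, applied to any finite set of lengths, yields
\[
\liminf_{K\to\infty}\|U\|^2\ \ge\ 2\sum_\ell(2\pi\ell)^{-3}A_\ell^2\,G(\ell/\tau)\int b .
\]
Letting $\int b\to1$ proves the first inequality in (\ref{orbitsum}). The second holds
because all $a_i$ are positive.
\end{proof}

\section{Results and Conclusions}

We write $\lm h=\lim_{t\to\infty}t^{-1}\int_0^th(e^s)\,ds$ for the logarithmic mean of
a function $h$.

\begin{theorem}\label{main}
For every drum, $\chi=\lm\chi(\tau)$ exists and the following statements hold.
\begin{enumerate}
\item[(a)] $R_\infty\ge\chi\ge c_0$, where $c_0>0$ is an absolute constant.
\item[(b)] $\chi\le(g+2)/3g$. Moreover, $\chi=5/9$ for $g=2$, $\chi\ge1/3$ for $g=3$,
and $\chi\ge1/5$ for $g=4$.
\item[(c)] If the drum consists of $Z$ cells of a regular rectangular grid, then
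$R_\infty\ge(g+8)^2/81Z$. In particular, let the generator of \cite{RM} be applied
$\nu$ times to one side of a square, without deforming the segments. Then
$R_\infty\ge4^\nu/441$, and this remains true after any stretch along an axis.
\end{enumerate}
\end{theorem}

The idea behind (a) is the following. Every periodic orbit cuts the sphere $X$ into
two discs. Sum rules force a fixed share of the orbits to cut off an area at least of
order $1/g$ while enclosing only a bounded number of corners. Inside such a disc, the
theorem of Vorobets applies with constants that do not depend on $g$.

\paragraph{Known counting results.}
Consider flat spheres of unit area with labelled cone points $p$ of angles
$\theta_p\pi$, $\theta_p\in\mathbb N$. The group $SL(2,\mathbb R)$ acts on them by
linear deformation. Let $\mu$ be an invariant probability measure. Let $\varphi$ be a
bounded measurable function of a closed geodesic that is unchanged by the
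deformations, and let $\bar\varphi(C)$ be its mean across the cylinder $C$. The
Siegel--Veech formula \cite{veech} defines a positive linear functional $[\varphi]$ by
\begin{equation}\label{SV}
\int\sum_{w_C\le T}\alpha_C\,\bar\varphi(C)\,d\mu=\frac{3}{2\pi}\,T^2\,[\varphi]
\qquad\text{for all }T>0 .
\end{equation}
The modulus of $C$, its height divided by its circumference, is $m_C=\alpha_C/w_C^2$.
Slice the cylinders according to the value of $\alpha$, and apply (\ref{SV}) to
$\varphi/\alpha$ with $T^2=\alpha/M$. For $\varphi\ge0$ this gives
\begin{equation}\label{SVmod}
\int\sum_{m_C\ge M}\bar\varphi(C)\,d\mu=\frac{3}{2\pi M}\,[\varphi].
\end{equation}
We use three theorems.
\begin{enumerate}
\item[(I)] For every such $\mu$,
\begin{equation}\label{EKZ}
[1]=\frac1{12}\sum_p\Bigl(\frac4{\theta_p}-\theta_p\Bigr).
\end{equation}
This is Theorem~3 of Eskin, Kontsevich and Zorich \cite{EKZ}, with
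$[1]=2\pi^2c_{\rm area}/3$. Its hypotheses hold for all ergodic measures by
\cite{EM,AMY}, and the general case follows by ergodic decomposition. For the angles of
a drum, $[1]=(g+8)/9$.

\item[(II)] On each individual sphere, the number of cylinders with $w_C\le T$ is
$O(T^2)$ \cite{masur}. Moreover, its orbit closure carries an invariant probability
measure $\mu$ such that
\[
\lm\;T^{-2}\sum_{w_C\le T}\alpha_C^{\,q}=\frac3{2\pi}\,[\alpha^{q-1}],\qquad q=1,2 .
\]
This is due to Eskin, Mirzakhani and Mohammadi \cite[Theorems 2.6 and 2.12]{EMM}. They
state the count without weights, but the underlying argument of \cite{EMa} allows
powers of the area as weights; see \cite[Section 1.3]{BG}.

\item[(III)] Let a translation surface have area $S$, and let the angles at its cone
points and marked points add up to $2\pi m$. Then it contains a cylinder that avoids
these points, with area at least $S/m$ and circumference at most $2^{2^{4m}}\sqrt S$
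\cite[Theorem 1.3]{vorobets}.
\end{enumerate}

From now on, $\mu$ is the measure that (II) attaches to the drum. We rescale (II) to
area $2A$ and sum by parts. The quadratic upper bound and $\int y^2|df(y)|<\infty$
justify dominated convergence. The repetitions give a factor $\sum n^{-2}=\pi^2/6$, and
the horizontal and vertical families do not contribute in the limit. The result is
\begin{equation}\label{transfer}
\lm\;\tau^{-2}\sum_ia_i^{\,q}f(\ell_i/\tau)
=\frac\pi2\,(4A)^{q-1}[\alpha^{q-1}]\int_0^\infty yf(y)\,dy,\qquad q=1,2 .
\end{equation}
For $q=2$, this shows that $\chi$ exists and that
\begin{equation}\label{chi}
\chi=[\alpha].
\end{equation}
Proposition~\ref{bessel} then gives $R_\infty\ge\chi$.

\paragraph{Sum rules for the enclosed area.}
Let $D$ be one of the two discs bounded by a closed geodesic, and let $F$ be its area.
Put $I_p=1$ if $p\in D$ and $I_p=0$ otherwise. The expressions in the next lemma do not
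depend on which disc is chosen.

\begin{lemma}\label{gram}
For all cone points $p$ and $p'$,
\begin{equation}\label{sumrules}
[F(1-F)]=\frac16,\qquad [(I_p-F)(I_{p'}-F)]=\frac{\delta_{pp'}}{3\theta_p}.
\end{equation}
\end{lemma}

We apply (\ref{EKZ}) to double covers branched at two points. Pardo \cite{pardo} used
this device on spheres with a single zero, with the branch points at cone points. Here
we also place them at random, which brings in the area.

\begin{proof}
Let $p$ and $p'$ be distinct. Each is either a given cone point or an independent point
distributed uniformly over the area, in which case we put $\theta=2$. The double cover
branched at $p$ and $p'$ is again a flat sphere. Its construction commutes with
$SL(2,\mathbb R)$, so after rescaling to unit area its law is an invariant probability
measure. Let $[1]'$ be the corresponding constant. We compute it in two ways.

On the cover, the angles at $p$ and $p'$ are doubled, and every other cone point occurs
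twice. Points with $\theta=2$ do not contribute to (\ref{EKZ}). Hence
\[
[1]'=2[1]-\frac1{2\theta_p}-\frac1{2\theta_{p'}} .
\]

On the other hand, by (\ref{SV}) the expected total area of the cylinders of
circumference at most $T$ is $3T^2[1]'/2\pi$. This statement is unchanged by rescaling,
so it holds on the cover of area $2$. A geodesic that does not separate $p$ from $p'$
lifts to two geodesics of the same length. A separating geodesic lifts to one of twice
the length. In both cases the area swept out is doubled. With $s=(I_p-I_{p'})^2$ we get
\[
[1]'=2[1-s]+\tfrac24[s]=2[1]-\tfrac32[s].
\]
Comparing the two expressions gives
\begin{equation}\label{sep}
[(I_p-I_{p'})^2]=\frac1{3\theta_p}+\frac1{3\theta_{p'}},
\end{equation}
where the left side is averaged over the random points.

A random point lies in $D$ with probability $F$. For two random points, (\ref{sep})
reads $[2F(1-F)]=1/3$. For a cone point $p$ and a random point, it reads
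$[(I_p-F)^2+F(1-F)]=1/3\theta_p+1/6$. This proves (\ref{sumrules}) for $p=p'$. The case
$p\ne p'$ follows by expanding $((I_p-F)-(I_{p'}-F))^2$ in (\ref{sep}).
\end{proof}

\paragraph{Discs with few corners.}
Let $n=g+3$ be the number of cone points of angle $\pi$, and let $n_D$ be the number of
them in $D$. By the Gauss--Bonnet formula, $D$ contains $n_D-2$ points of angle $3\pi$.
In particular, $n_D\ge2$. From now on we choose the disc with $n_D\le n/2$. In case of a
tie, we take the one that contains the first cone point.

\begin{lemma}\label{small}
$[F\,\mathbf 1(n_D\le47)]\ge1/72$.
\end{lemma}

\begin{proof}
Put $u=nF$. Sum (\ref{sumrules}) and (\ref{sep}) over the points of angle $\pi$.
Together with (\ref{EKZ}), this gives
\[
[1]=\frac{n+5}9,\qquad[(n_D-u)^2]=\frac n3,\qquad[n_D(n-n_D)]=\frac{n(n-1)}3 .
\]
The last identity implies $[n_D]\le2n/3$. For every geodesic,
\[
u\,\mathbf 1(n_D\le47)\ \ge\ 1-\frac{(n_D-u)^2}4-\frac{n_D}{48}.
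\]
Indeed, for $n_D\ge48$ the right side is not positive. For $n_D\le47$ we use
\[
u+\frac{(n_D-u)^2}4=n_D-1+\frac{(n_D-u-2)^2}4\ \ge\ 1 .
\]
Applying the functional gives
$n\,[F\,\mathbf 1(n_D\le47)]\ge n/9-n/12-n/72=n/72$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(a)]
Put $\eta=2^{-2^{737}}/184$ and $M=3/\eta$. We use one elementary fact. If two
different maximal cylinders intersect, then a closed geodesic of each crosses the other
completely. The circumference of each is then at least the height of the other, so the
product of their moduli is at most $1$.

Fix a unit-area sphere with the cone angles of the drum. Let $\mathcal U$ be the union
of its cylinders of modulus at least $\eta$. Let $\mathcal C$ be the set of its
cylinders with $m_C\ge M$ and $n_D\le47$. For $C\in\mathcal C$, let $D_C$ be the disc
bounded by the middle geodesic of $C$. Its area is $\bar F(C)$.

We first show that
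\begin{equation}\label{fill}
\mathrm{area}(\mathcal U\cap D_C)\ge\bar F(C)/92 .
\end{equation}
Fold the boundary of $D_C$ onto itself, fixing two opposite points. This gives a flat
sphere with $n_D+2$ cone points of angle $\pi$ and $n_D-2$ of angle $3\pi$. Its double
cover branched at all these points is a translation surface of area $2\bar F(C)$. With
all branch points marked, it has $m=4n_D-4\le184$.

By (III), the cover contains a cylinder of area at least $\bar F(C)/92$ and modulus at
least $\eta$. This cylinder contains no branch point, so it projects isometrically onto
a cylinder $C'$ of the folded sphere. The half of $C$ that lies in $D_C$ is also a
maximal cylinder of the folded sphere, and its modulus is at least $M/2>1/\eta$. Hence
$C'$ either equals this half or is disjoint from it. In both cases $C'$ avoids the
fold. It is therefore contained in $\mathcal U\cap D_C$, which proves (\ref{fill}).

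Next we show that no point lies in more than $46$ of the discs $D_C$. The cylinders in
$\mathcal C$ are pairwise disjoint, since $M>1$. So two discs with a common point are
nested or cover the sphere. By Gauss--Bonnet, the annulus between their boundaries
contains equally many points of angle $\pi$ and of angle $3\pi$. It contains at least
one of each, because its boundaries belong to different cylinders. If the two discs
covered the sphere, their values of $n_D$ would therefore add up to more than $n$,
which is impossible. So they are nested and have different values of
$n_D\in\{2,\dots,47\}$.

Combining this with (\ref{fill}), we find
\[
\sum_{C\in\mathcal C}\bar F(C)\ \le\ 92\cdot46\;\mathrm{area}(\mathcal U)
\ \le\ 4232\sum_{m_C\ge\eta}\alpha_C .
\]
We integrate against $\mu$ and use (\ref{SVmod}) on both sides. By Lemma~\ref{small},
\[
\frac1{72M}\ \le\ \frac1M\,[F\,\mathbf 1(n_D\le47)]\ \le\ \frac{4232}{\eta}\,[\alpha].
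\]
In view of (\ref{chi}), this proves (a) with $c_0=10^{-6}\eta^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(b)]
We have $\sum_p\theta_p=4g$. Put $W=\sum_p\theta_pI_p/4g$. Lemma~\ref{gram} gives
$[(W-F)^2]=1/12g$. Across a cylinder, $W$ is constant, while $F$ is uniformly
distributed on a subinterval of $[0,1]$ of length $\alpha$. The mean of $(W-F)^2$ is
thus at least $\alpha^2/12$, and so $[\alpha^2]\le1/g$. By concavity, the mean of
$F(1-F)$ is at least $\alpha/2-\alpha^2/3$. Hence $1/6\ge\chi/2-1/3g$, which is the
upper bound.

Now let $h=g-1\in\{1,2,3\}$, and let $j=n_D-2\in\{0,1\}$ be the number of points of
angle $3\pi$ in $D$. Summing (\ref{sumrules}) and (\ref{sep}) over the points of angle
$3\pi$ gives
\begin{equation}\label{zeros}
[(j-hF)^2]=\frac h9,\qquad[j(h-j)]=\frac{h(h-1)}9 .
\end{equation}
If $j=0$, the cylinder ends inside $D$ on a segment that joins two points of angle
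$\pi$. It therefore fills $D$, and $F$ is uniform on $(0,\alpha)$. With
$x=[\alpha(1-j)]\le\chi$, we obtain $[F(1-j)]=x/2$ and
$[F^2(1-j)]=[\alpha^2(1-j)]/3$.

For $g=2$ we always have $j=0$. Then $\chi=2[F]=2(1/9+1/6)=5/9$.

For $g=3$ and $4$, (\ref{zeros}) gives $[j]=h/9$, and so $[1-j]=1$. Adding
$h^2[F(1-F)]=h^2/6$ to the first identity in (\ref{zeros}) gives $[(h-2j)F]=h/6$. For
$g=3$ this says $x=1/3$. For $g=4$ it says $[jF]=1/2-3x/2$. Applying the
Cauchy--Schwarz inequality separately to $j=0$ and $j=1$, we get
\[
\frac13=[(j-3F)^2]\ \ge\ 3x^2+3\Bigl(\frac{9x}2-\frac76\Bigr)^2 .
\]
This is equivalent to $(5x-1)(17x-5)\le0$, so $x\ge1/5$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(c)]
Let the cells have sides $d_1$ and $d_2$, so that $A=Zd_1d_2$. An orbit is reflected
only on grid lines. Hence every orbit length has the form
$2(n_1^2d_1^2+n_2^2d_2^2)^{1/2}$ with integers $n_1,n_2\ge0$. Put $I=2\pi/15$. A
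Riemann sum over $(n_1,n_2)$, and (\ref{transfer}) with $q=1$, give
\[
\limsup_{\tau\to\infty}\;\tau^{-2}\sum_\ell f(\ell/\tau)\le\frac{\pi I}{8d_1d_2},
\qquad
\lm\;\tau^{-2}\sum_\ell A_\ell f(\ell/\tau)=\frac{\pi I}2\,[1].
\]
We apply the Cauchy--Schwarz inequality jointly in $\ell$ and $\ln\tau$, and insert the
result in the first inequality of (\ref{orbitsum}):
\[
R_\infty\ \ge\ \frac{15}{4\pi^2A}\cdot2\pi I\,d_1d_2\,[1]^2=\frac{(g+8)^2}{81Z}.
\]

The generator replaces a segment by eight segments of a quarter of its length. It
preserves the area and creates three angles $3\pi/2$. After $\nu$ steps, $Z=16^\nu$ and
$g=1+3(8^\nu-1)/7$, which gives the values $g=4$ and $28$ of \cite{RM} for $\nu=1$ and
$2$. Thus $(g+8)/9>8^\nu/21$, and the bound $4^\nu/441$ follows. A stretch changes
neither $Z$ nor $g$.
\end{proof}

\paragraph{Conclusions.}
The theorem describes the orbit areas for large $g$. In (\ref{transfer}) with $q=1$, we
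may replace $f$ by the function equal to $1/y$ on $(0,1]$ and zero elsewhere. This
identifies the constant in the sum rule $(2\pi)^{-1}\sum_{\ell_i<\ell}a_i/\ell_i\approx
b_0\ell$ of \cite{biswas,RM} as $b_0=(g+8)/36$ in logarithmic mean, a value that only
restates (I) and (II). The new information concerns the area-weighted mean area of a
family, $\bar a=4A[\alpha]/[1]$. For every drum,
\[
\frac{9c_0}{g+8}\ \le\ \frac{\bar a}{4A}\ \le\ \frac{3(g+2)}{g(g+8)} .
\]
The corners thus split the families into pieces of relative area of order $1/g$, while
the total area of the families up to a given length grows like $g$. In $\Delta_3$ the
two effects compensate each other. The diagonal slope does fall below the Poisson value,
in agreement with \cite{RM}, but it cannot tend to zero. For the drum with $\nu=1$ it
lies between $1/5$ and $1/2$ of the Poisson value, however the segments are deformed.
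Without deformation, coinciding orbit lengths force the slope above the Poisson value
for all $\nu\ge5$.

Our constant $c_0$ is extremely small, because it is inherited from (III). It shows
that a uniform bound exists but has no numerical use, and the best constant is unknown.
The logarithmic mean enters only through (II). Exact quadratic asymptotics for all
surfaces have recently been announced by Solan and by Zhang (see \cite{aygun}). With
(II) in that form, the bounds would hold for $\liminf_{\tau\to\infty}R(\tau)$ as well.
Finally, we have taken the energy to infinity first, with $L$ proportional to $\sqrt E$.
Our results say nothing about fixed $L$, or about $\nu\to\infty$ at fixed energy. They
also leave open the case of drums with holes, where an orbit need not separate the
doubled surface and Lemma~\ref{gram} is not available.

\end{document}
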